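\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Free holomorphic images of the noncommutative ball]
{Free holomorphic images of the noncommutative ball and operator model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

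\begin{abstract}
Let $\Omega$ be a noncommutative domain in $N$ variables whose matrix levels are connected. We prove that, if $n\geq\max\{N,2\}$, then a single free holomorphic map $g$ sends the ball
$$
\{(X_1,\ldots,X_n):\ X_1X_1^*+\cdots+X_nX_n^*<I\}
$$
\emph{onto} $\Omega$ at every matrix level. No convexity or pseudoconvexity is assumed, and the bound on $n$ is optimal. This is a free analogue of the Forn\ae ss--Stout theorem.

As a consequence, every bounded connected noncommutative domain has a universal model consisting of analytic Toeplitz operators on the full Fock space with two generators, and every tuple of operators in the domain dilates to a multiple of this model. Moreover, the algebra of bounded noncommutative functions on $\Omega$ is completely isometrically isomorphic to a $w^*$-closed subalgebra of $F_2^\infty$.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
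\begin{enumerate}
\item[1.] Noncommutative domains and free holomorphic functions
\item[2.] Paths of matrices and polynomials on the ball
\item[3.] Maps which cover a neighborhood of a point
\item[4.] The uniformization theorem
\item[5.] Universal models and Hardy algebras
\end{enumerate}
\quad References
}

\section*{Introduction}

The Sz.-Nagy--Foia\c s theory of contractions has a well developed free counterpart on the ball
$$
[B(\cH)^n]_1:=\{X\in B(\cH)^n:\ \|X_1X_1^*+\cdots+X_nX_n^*\|<1\},
$$
with the left creation operators $S=(S_1,\ldots,S_n)$ as universal model (see \cite{Po-charact}, \cite{Po-poisson}, \cite{DP1}, \cite{ArPo}). Popescu has carried this theory to several other classes of domains (see \cite{Po-domains}, \cite{Po-universal}). In \cite{Po-biholo} he proposed a general strategy: move the theory from the ball to its image under a free holomorphic map $g$, and use $g(S)$ as the model. He asked for large classes of maps for which this can be done, and treated certain biholomorphic ones.

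Injectivity restricts the domains severely. It already excludes the noncommutative polydisc $\{T:\ \|T_i\|<1\}$, which is the natural domain for arbitrary tuples of contractions. For this domain the usual kernel approach also meets an obstruction, found by Sampat and Shalit \cite{SaSh1}, and its function algebra has been studied by other methods (see \cite{SaSh2}, \cite{SSSS}). Covering maps cannot help, because a free map without critical points is injective \cite{Pa}.

In this paper we determine which domains the strategy reaches when injectivity is dropped. It reaches all connected ones. Our main result (Theorem \ref{main}) is the following.

\smallskip
{\it If $\Omega$ is a noncommutative domain in $N$ variables with connected matrix levels and $n\geq\max\{N,2\}$, then there is a free holomorphic map $g$ from the ball in $n$ variables into $\Omega$ which is surjective at every matrix level.}
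\smallskip

The classical prototype is the theorem of Forn\ae ss and Stout \cite{FS1}, \cite{FS2} that every connected complex manifold is a holomorphic image of the polydisc and of the ball. We know of no earlier result of this kind for free maps, even onto the polydisc. As in Oka theory (see \cite{Fo}), we cover countably many small pieces of the target in a way that survives later changes. Two difficulties are particular to the free setting. First, changing $g$ near one matrix point changes it at points of every size, and all these values must remain in $\Omega$. Second, when $n=N$, a free map cannot be a submersion at an irreducible point whose image has nontrivial commutant. The tuples with nontrivial commutant will therefore be reached by exact interpolation.

In Section 1, we fix the class of domains and recall the facts about the Fock space that we use. In Section 2, we show that the noncommutative polynomials, with the norm of the ball, asymptotically contain the $C^*$-algebra $C_0((0,1],M_m)$. This turns a path in $\Omega$ into a polynomial map of the whole ball into $\Omega$. In Section 3, we perturb such a map so that it covers a neighborhood of the end of the path, relative to a stratification of the matrix tuples.

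In Section 4, we assemble countably many of these maps with the help of automorphisms of the ball, and prove the main theorem and its optimality. We also show that injectivity can be recovered by adding variables: every connected domain is a coordinate projection of a free biholomorphic image of a ball.

In Section 5, we prove that $g(S)$ is a universal model for $\Omega$ when $\Omega$ is bounded. Every tuple of operators in $\Omega$ which is connected to the origin dilates to $g(S)\otimes I$, and every matrix tuple has a functional model in terms of a characteristic function. We then embed $H^\infty(\Omega)$ in $F_2^\infty$. Since $g$ is not injective, the Beurling and commutant lifting theorems of \cite{Po-biholo} are not claimed for $g(S)$.

\section{Noncommutative domains and free holomorphic functions}

In this section we set up the terminology. Hilbert spaces are separable, $n\geq 2$, and the norm of a tuple $T$ is $\|T\|:=\|\sum T_iT_i^*\|^{1/2}$. We write $\BB^n_m$ for the ball $[B(\CC^m)^n]_1$. For a word $\beta=i_1\cdots i_l$ we set $X_\beta:=X_{i_1}\cdots X_{i_l}$.

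The following definition is modeled on that of Agler and McCarthy \cite{AM}. A \emph{noncommutative domain} in $N$ variables is a family $\Omega$ of sets $\Omega(\cH)\subseteq B(\cH)^N$ which is the union of an increasing sequence of families $K_1\subseteq K_2\subseteq\cdots$ with these properties.
\begin{enumerate}
\item[(D$_1$)] Each $K_j$ is bounded and invariant under unitary equivalence. A finite or countable direct sum belongs to $K_j$ if and only if every summand does.
\item[(D$_2$)] There is $\eps_j>0$ such that $T'\in K_{j+1}$ whenever $T\in K_j$ and $\|T'-T\|\leq\eps_j$.
\end{enumerate}
We assume that $\Omega$ contains a scalar point and, after a translation, that $0\in K_1$. Each $\Omega(\cH)$ is open, and each of its compact subsets lies in some $K_j$. Let $\Omega^0(\cH)$ be the component of $0$ in $\Omega(\cH)$, and put $\Omega_m^0:=\Omega^0(\CC^m)$.

For instance, $\{T:\ \|\delta(T,T^*)\|<1\}$ and $\{T:\ \delta(T,T^*)>0\}$ are domains for every matrix $\delta$ of noncommutative $*$-polynomials, where $>0$ means positive and invertible. Thus free polyhedra and free spectrahedra are included, as are many sets which are not pseudoconvex. The unit ball of any finite dimensional operator space is another example. One may also admit only finite dimensional spaces in the definition. Sections 2--4 then hold with the same proofs, the ball being restricted to its matrix levels.

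We identify the noncommutative analytic Toeplitz algebra $F_n^\infty$, acting on the full Fock space $F^2(H_n)$, with the algebra of bounded free holomorphic functions on the ball \cite{Po-holo}. For $X\in[B(\cH)^n]_1$, the Poisson kernel $K_X:\cH\to F^2(H_n)\otimes\cH$ is an isometry with co-invariant range, and
\begin{equation}\label{poisson}
f(X)=K_X^*(f(S)\otimes I)K_X,\qquad f\in F_n^\infty
\end{equation}
(see \cite{Po-poisson}). We also need the distance formula of \cite{ArPo}, \cite{DP2}, \cite{DP3}. If $\cM\subseteq F^2(H_n)$ is a closed subspace invariant under the left and the right creation operators, and $J:=\{f\in F_n^\infty:\ f(S)1\in\cM\}$, then
\begin{equation}\label{dist}
\dist(f,J)=\|f(S)^*|_{\cM^\perp}\|,\qquad f\in F_n^\infty.
\end{equation}

Let $Z_1,\ldots,Z_n$ be the coordinate functions, and set
$$
c:=1-Z_1^2,\qquad \cE:=c\,F_n^\infty\, c .
$$
A tuple $B\in\cE^N$ is \emph{admissible} if there is $j$ such that $B(X)\in K_j$ for all $X$ in the ball, on every Hilbert space. By (D$_2$), a small perturbation in $\cE^N$ of an admissible tuple is admissible.

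A closed two-sided ideal $J\subseteq F_n^\infty$ is \emph{regular} if $c$ is invertible modulo $J$; we allow $J=F_n^\infty$. The intersection of two regular ideals is regular. Indeed, if $1-ca\in J$ and $1-ca'\in J'$, then $(1-ca)(1-ca')\in J\cap J'$, and similarly on the other side.

We say that $B\in(F_n^\infty)^N$ \emph{stably covers} a set $U\subseteq M_m^N$ if there are a regular ideal $J$, a compact set $C\subset\BB^n_m$, and $\eta>0$ such that
\begin{equation}\label{stable}
F-B\in J^N\ \text{ and }\ \sup_{X\in C}\|F(X)-B(X)\|\leq\eta
\quad\Longrightarrow\quad U\subseteq F(C).
\end{equation}

\section{Paths of matrices and polynomials on the ball}

In this section we show that any point of $\Omega^0_m$ is the value of an admissible polynomial at one fixed boundary point $W$ of $\BB^n_m$.

Fix $m\geq1$ and take indices modulo $m$. Define letters $w_1:=2$ and $w_k:=1$ for $k\not\equiv1$, and words
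$$
\beta(k,l):=w_kw_{k+1}\cdots w_{k+l-1},\qquad \alpha_k:=\beta(k,m).
$$
The words $\alpha_1,\ldots,\alpha_m$ are distinct. With $E_{kk'}$ the matrix units of $M_m$, let
$$
W_i:=\sum_{k:\,w_k=i}E_{k,k+1},\qquad i=1,\ldots,n.
$$
Such cyclic tuples are familiar from the atomic representations in \cite{DP1}. We have $\sum W_iW_i^*=I$ and $W_1^m=0$. The $k$-th row of $W_\beta$ is $e_{k+l}^*$ if $\beta=\beta(k,l)$, and is zero for all other words $\beta$. In particular, $W_{\beta(k,l)}=E_{k,k+l}$ for $l\geq m$. We can therefore fix a linear map $\ell$ from $M_m$ to the polynomials such that
$$
\ell(A)(W)=A,\qquad A\in M_m .
$$

On the Fock space, consider
$$
Q_k:=S_{\alpha_k}S_{\alpha_k}^*,\qquad Q:=\sum_k Q_k,\qquad V:=\sum_k S_{w_k}Q_{k+1}.
$$
The projections $Q_k$ are mutually orthogonal. Since $w_k\alpha_{k+1}=\alpha_kw_k$, the operator $V$ maps the range of $Q_{k+1}$ isometrically into the range of $Q_k$. Hence $V=QVQ$ is a contraction. For a one variable polynomial $u(z)=\sum_{l\geq1}u_lz^l$, put $\|u\|_2^2:=\sum|u_l|^2$ and
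$$
u[k,k']:=\sum_{l\equiv k'-k}u_lZ_{\beta(k,l)} .
$$

\begin{lemma}\label{toeplitz}
With $\omega:=e^{2\pi i/m}$, we have
\begin{gather*}
\|u[k,k'](S)-Q_ku(V)Q_{k'}\|\leq\|u\|_2,\\
\Big\|u[k,k'](W)-\frac1m\sum_{t=0}^{m-1}\omega^{t(k-k')}u(\omega^t)E_{kk'}\Big\|\leq2\|u\|_2 .
\end{gather*}
\end{lemma}
\begin{proof}
The operator $Q_kV^lQ_{k'}$ equals $S_{\beta(k,l)}Q_{k'}$ if $l\equiv k'-k$, and is zero otherwise. So the first difference is $u[k,k'](S)(I-Q_{k'})$. If $l_0$ is the least positive integer congruent to $k'-k$, then $\beta(k,l_0+tm)=\beta(k,l_0)\alpha_{k'}^t$. The contractions $S_{\alpha_{k'}}^t(I-Q_{k'})$, $t\geq0$, have orthogonal ranges, which gives the first inequality.

The coefficient of $E_{kk'}$ in the second inequality is $\sum_{l\equiv k'-k}u_l$. We have $W_{\beta(k,l)}=E_{kk'}$ for every $l$ in this sum, with the possible exception of $l_0$.
\end{proof}

The next proof uses conformal maps onto thin ellipses to produce nearly positive elements, a device found in the work of Blecher and Read \cite{BR}. It also uses Loring's theorem that the cone $CM_m:=C_0((0,1],M_m)$ is projective: every $*$-homomorphism from $CM_m$ to a quotient $C^*$-algebra lifts to a $*$-homomorphism \cite{Lo}.

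\begin{proposition}\label{cone}
Let $\gamma:[0,1]\to M_m^N$ be a polynomial path in $K_j$ with $\gamma(0)=0$. There is a sequence $\Lambda_\nu$ of $N$-tuples of polynomials, bounded in $(F_n^\infty)^N$, such that
\begin{enumerate}
\item[(i)] $\Lambda_\nu(W)\to\gamma(1)$ and $\|\Lambda_\nu(S)-Q\Lambda_\nu(S)Q\|\to0$;
\item[(ii)] for all large $\nu$, we have $\Lambda_\nu(X)\in K_{j+1}$ for every $X$ in the ball.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose polynomials $u_\nu$ with $u_\nu(0)=0$ and $u_\nu(1)\to1$ such that, on $\overline\DD$,
$$
\dist(u_\nu(z),[0,1])\leq1/\nu,\qquad\text{and}\qquad |u_\nu(z)|\leq1/\nu\ \text{ if }\ |z-1|\geq1/\nu .
$$
To obtain them, map $\DD$ conformally onto a thin ellipse with major axis $[0,1]$, sending $-1$ to $0$ and $1$ to $1$. Precompose with $(z-s)/(1-sz)$ for $s$ close to $1$, approximate by a polynomial, and subtract the small value at $0$. Note that $\|u_\nu^d\|_2\to0$ for each $d\geq1$.

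We work in the $C^*$-algebra of bounded sequences in $B(F^2(H_n))$ modulo null sequences. Let $h$ be the class of $(u_\nu(V))$. A unitary dilation of $V$ shows that $0\leq h\leq1$, and clearly $h=QhQ$. The operator $\Gamma_t:=\sum_k\omega^{kt}Q_k$ satisfies $\Gamma_tV=\omega^{-t}V\Gamma_t$. For $t\not\equiv0$, von Neumann's inequality gives
$$
\|u_\nu(V)\Gamma_tu_\nu(V)\|\leq\sup_{|z|\leq1}|u_\nu(z)u_\nu(\omega^{-t}z)|\to0 .
$$
Since $Q_k=\frac1m\sum_t\omega^{-kt}\Gamma_t$ and $\Gamma_0=Q$, we obtain $hQ_kh=h^2/m$. Hence $\varphi(h)Q_k\varphi'(h)=(\varphi\varphi')(h)/m$ for all $\varphi,\varphi'\in C_0(0,1]$. It follows that
$$
\pi(\varphi\otimes E_{kk'}):=m\,Q_k\varphi(h)Q_{k'}
$$
defines a $*$-homomorphism on $CM_m$.

For $a(t)=\sum_{d\geq1}t^dA^{(d)}$, a polynomial with coefficients in $M_m$, put
$$
\Lambda_\nu(a):=m\sum_{d,k,k'}A^{(d)}_{kk'}\;u_\nu^d[k,k'].
$$
By Lemma \ref{toeplitz}, the sequence $\Lambda_\nu(a)(S)$ is bounded and represents $\pi(a)$, and $\Lambda_\nu(a)(W)\to a(1)$. Applying this to the components of $\gamma$, we obtain tuples $\Lambda_\nu$ satisfying (i).

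Suppose that (ii) fails. Choose points $X^{(\nu)}\in[B(\cH_\nu)^n]_1$ such that $\Lambda_\nu(X^{(\nu)})\notin K_{j+1}$ for infinitely many $\nu$. The maps $Y\mapsto K_{X^{(\nu)}}^*(Y\otimes I)K_{X^{(\nu)}}$ induce a $*$-preserving contraction $\Phi$ with values in $\prod B(\cH_\nu)/\bigoplus B(\cH_\nu)$. By \eqref{poisson}, $\Phi$ is multiplicative on the classes of bounded sequences from $F_n^\infty$. These classes include $\pi(a)$ for every polynomial $a\in CM_m$. Therefore $\Phi\circ\pi$ is a $*$-homomorphism.

By projectivity, $\Phi\circ\pi$ lifts to a sequence of $*$-homomorphisms $\pi_\nu:CM_m\to B(\cH_\nu)$, and so
$$
\|\Lambda_\nu(X^{(\nu)})-\pi_\nu(\gamma)\|\to0 .
$$
Each $\pi_\nu$ is the direct sum of a zero representation and one of the form $\varphi\otimes A\mapsto\varphi(Y)\otimes A$, where $0\leq Y\leq I$. Approximating $Y$ by operators with finite spectrum, we see that $\pi_\nu(\gamma)$ is a norm limit of direct sums of zeros and tuples $\gamma(t)$. These sums lie in $K_j$ by (D$_1$). Now (D$_2$) gives $\Lambda_\nu(X^{(\nu)})\in K_{j+1}$ for all large $\nu$, a contradiction.
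\end{proof}

\begin{theorem}\label{block}
For every $T\in\Omega_m^0$, there is an admissible tuple of polynomials $B$ with $B(W)=T$.
\end{theorem}
\begin{proof}
Join $0$ to $T$ by a polynomial path in $\Omega^0_m$. It lies in some $K_j$; let $\Lambda_\nu$ be as in Proposition \ref{cone}. For a positive integer $L$, put
$$
\chi:=1-\frac1L\sum_{l=1}^LZ_1^{2ml}.
$$
Then $\chi$ is a multiple of $c$, $\|\chi\|\leq2$, and $\chi(W)=I$. Each $\alpha_k$ contains the letter $2$, so $QS_1^m=0$. Therefore $Q(I-\chi(S))=0$, and the operators $S_1^{2ml}Q$ have orthogonal ranges, whence $\|(I-\chi(S))Q\|=L^{-1/2}$. By part (i) of the proposition,
$$
\limsup_{\nu\to\infty}\|\chi\Lambda_\nu\chi-\Lambda_\nu\|\leq L^{-1/2}\sup_\nu\|\Lambda_\nu\| .
$$
Set $B:=\chi\big(\Lambda_\nu+\ell(T-\Lambda_\nu(W))\big)\chi$. Then $B\in\cE^N$ and $B(W)=T$. If we take first $L$ and then $\nu$ large, we have $\|B-\Lambda_\nu\|\leq\eps_{j+1}$, so the values of $B$ lie in $K_{j+2}$.
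\end{proof}

\section{Maps which cover a neighborhood of a point}

In this section we assume that $n\geq\max\{N,2\}$, and we perturb the polynomial of Theorem \ref{block}.

For a matrix tuple $T$, let $\kappa(T)$ be the dimension of its commutant. The tangent space to its similarity orbit is $O_T:=\{[A,T]:\ A\in M_m\}$, of dimension $m^2-\kappa(T)$. We partition $M_m^N$ into finitely many smooth, equidimensional, locally closed, similarity invariant subvarieties on which $\kappa$ is constant, and call them \emph{strata}. We take the open set $\{\kappa=1\}$, if nonempty, as one stratum. The following count is of the type used by Kac for quivers \cite{Ka}.

\begin{lemma}\label{count}
If $\Sigma$ is a stratum on which $\kappa\geq2$, then $d:=\dim\Sigma-(m^2-\kappa)\leq(n-1)m^2$.
\end{lemma}
\begin{proof}
If $n>N$, then $d\leq Nm^2\leq(n-1)m^2$. Let $n=N\geq2$, and consider the variety of pairs $(T,A)$ where $A$ is a nonscalar matrix commuting with $T$. Fix the Jordan type of $A$, with $k$ distinct eigenvalues and centralizer of dimension $a$. Then $m^2-a\geq\max\{1,k(k-1)\}\geq k$. The pairs of this type form a set of dimension
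$$
k+(m^2-a)+Na\leq 2(m^2-a)+Na\leq Nm^2 .
$$
The pairs with $T\in\Sigma$ form a set of dimension $\dim\Sigma+\kappa$. Hence $d\leq(N-1)m^2$.
\end{proof}

\begin{lemma}\label{jets}
Suppose that $X\in M_m^n$ generates $M_m$, and let $L\subseteq M_m^n$ be a subspace with $L\cap O_X=0$. Every linear map $L\to M_m$ is the restriction of the derivative $Dp(X)$ of a polynomial $p$ with $p(X)=0$.
\end{lemma}
\begin{proof}
These restrictions form an $M_m$-subbimodule of $L^*\otimes M_m$, which must be $L'\otimes M_m$ for a subspace $L'\subseteq L^*$. Let $Y\in L$ be annihilated by $L'$. Then $p(X)\mapsto Dp(X)[Y]$ is a well-defined derivation of $M_m$. It is inner, so $Y\in O_X$ and $Y=0$. Thus $L'=L^*$.
\end{proof}

We shall interpolate on a family of slices which shrink to $W$. Put
$$
L_W:=\{Y\in M_m^n:\ e_k^*Y_{w_k}=0\text{ for all }k\},\qquad P_r:=(rW+L_W)\cap\BB^n_m,\quad 0<r<1 .
$$
Then $\dim L_W=(n-1)m^2$, and
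\begin{equation}\label{transv}
L_W\cap O_W=0 .
\end{equation}
Indeed, if $[A,W]\in L_W$, then $e_k^*AW_{w_k}=e_{k+1}^*A$ for all $k$. Iterating $m$ times gives $e_k^*AE_{kk}=e_k^*A$. So $A$ is diagonal, and the same relation then shows that it is scalar.

Let $J_r$ be the ideal of all functions in $F_n^\infty$ which vanish on $P_r$, and let $\cC_r:=F_n^\infty/J_r$. Elements of $\cC_r$ can be evaluated at points of $P_r$.

\begin{lemma}\label{shrink}
If $p$ is a polynomial with $p(W)=0$, then $\dist(p,J_r)\to0$ as $r\to1$.
\end{lemma}
\begin{proof}
Let $\cN_k$ be the closed span of the vectors in $F^2(H_n)$ which represent the functionals $f\mapsto e_k^*f(X)v$, for $X\in P_r$ and $v\in\CC^m$. The orthogonal complement of $\cN:=\bigvee_k\cN_k$ consists of the elements of the Fock space which vanish on $P_r$. By \eqref{dist}, $\dist(p,J_r)=\|p(S)^*|_\cN\|$.

For $X\in P_r$ we have $e_k^*X_{w_k}=re_{k+1}^*$, and so $e_k^*X_{\alpha_k}=r^me_k^*$. Hence
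$$
S_{\alpha_k}^*\xi=r^m\xi,\qquad\xi\in\cN_k .
$$
Let $\xi\in\cN_k$ be a unit vector. Then $\|S_{\beta(k,l)}^*\xi\|\geq r^{ml}$, and therefore $\|S_\beta^*\xi\|^2\leq1-r^{2ml}$ for every other word $\beta$ of length $l$. Also $S^*_{\beta(k,l+tm)}\xi=r^{tm}S^*_{\beta(k,l)}\xi$. The entry $p(W)_{k,k+l}$, $0\leq l<m$, is the sum of the coefficients of $p$ at the words $\beta(k,l+tm)$, $t\geq0$. Consequently, uniformly in $\xi$,
$$
p(S)^*\xi=\sum_{l=0}^{m-1}\overline{p(W)_{k,k+l}}\;S_{\beta(k,l)}^*\xi+o(1)=o(1).
$$
Finally, $\|(I-Q_k)\xi\|^2=1-r^{2m}$, and the $Q_k$ are orthogonal. So, for $r$ close to $1$, we have $\sum\|\xi_k\|^2\leq2\|\sum\xi_k\|^2$ whenever $\xi_k\in\cN_k$. The lemma follows.
\end{proof}

\begin{lemma}\label{units}
For $r$ close to $1$, the ideal $J_r$ is regular, and $\|c^{-1}\|_{\cC_r}$ remains bounded as $r\to1$. Moreover, there are unital homomorphisms $\theta_r:M_m\to\cC_r$ such that
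$$
\theta_r(A)(rW)=A\qquad\text{and}\qquad\|\theta_r(A)-\ell(A)\|_{\cC_r}\to0,\qquad A\in M_m .
$$
\end{lemma}
\begin{proof}
The matrix $c(W)$ is invertible. With $a:=\ell(c(W)^{-1})$, the polynomials $1-ac$ and $1-ca$ vanish at $W$. Lemma \ref{shrink} gives the first assertion.

The same lemma shows that $\ell$ is asymptotically unital and multiplicative as a map into $\cC_r$. We apply the usual perturbation of matrix units. Let $p_{kl}:=\ell(E_{kl})$ and $D:=\sum kE_{kk}$. Away from $\{1,\ldots,m\}$, the element $\ell((\lambda-D)^{-1})$ is an approximate inverse of $\lambda-\ell(D)$. So the Riesz idempotents $q_k$ of $\ell(D)$ for the discs $|\lambda-k|<1/3$ add up to $1$, and $q_k-p_{kk}\to0$.

Put $x_k:=q_1p_{1k}q_k$. The products of $x_k$ with $q_kp_{k1}q_1$, in the two orders, are close to $q_1$ and to $q_k$. Hence there is $x_k'\in q_k\cC_rq_1$ with $x_kx_k'=q_1$, $x_k'x_k=q_k$, and $x_k'-p_{k1}\to0$. Then $E_{kl}\mapsto x_k'x_l$ is a unital homomorphism close to $\ell$. Its composition with evaluation at $rW$ is an automorphism of $M_m$ which tends to the identity. Precomposing with the inverse of this automorphism, we obtain $\theta_r$.
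\end{proof}

\begin{theorem}\label{local}
Let $T\in\Omega_m^0$, and let $\Sigma$ be the stratum containing $T$. Some admissible tuple stably covers a neighborhood of $T$ in $\Sigma$.
\end{theorem}
\begin{proof}
Let $B$ be given by Theorem \ref{block}.

\emph{Case 1: $\kappa(T)=1$.} As $r\to1$, we have $B(rW)\to T$, and the map $A\mapsto(c\,\ell(A)\,c)(rW)$ tends to an invertible linear map of $M_m$. After a small perturbation of $B$ in $\cE^N$, we may therefore assume that $B(X)=T$, where $X:=rW$.

Since $B$ respects similarities, $DB(X)$ maps $O_X$ onto $O_T$. A complement $L$ of $O_X$ has dimension $(n-1)m^2+1$, which is at least the codimension $(N-1)m^2+1$ of $O_T$. As $c(X)$ is invertible, Lemma \ref{jets} gives a tuple of polynomials $p$ such that $p(X)=0$ and $D(cpc)(X)$ maps $L$ onto $M_m^N/O_T$. Then $B':=B+t\,cpc$ is a submersion at $X$ for all but finitely many $t$. We fix such a $t$ so small that $B'$ is admissible.

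Let $\sigma$ be a continuous local section of $B'$, with values in $\BB^n_m$, on the closed ball $\Delta$ of some radius $2\eta$ about $T$. Put $C:=\sigma(\Delta)$. If $\|F-B'\|\leq\eta$ on $C$ and $\|T'-T\|\leq\eta$, then $x\mapsto T'+x-F(\sigma(x))$ maps $\Delta$ into itself. Brouwer's theorem gives $T'\in F(C)$. Thus \eqref{stable} holds with $J=F_n^\infty$.

\emph{Case 2: $\kappa(T)\geq2$.} Let $d$ be as in Lemma \ref{count}. Choose a holomorphic map $\zeta(z)=\sum_{\bf k}\zeta_{\bf k}z^{\bf k}$ from a neighborhood of $0\in\CC^d$ to $\Sigma$, with $\zeta(0)=T$, whose tangent space at $0$ complements $O_T$ in the tangent space of $\Sigma$. Then
\begin{equation}\label{subm}
(R,z)\mapsto R\,\zeta(z)R^{-1}\quad\text{is a submersion }GL_m\times\CC^d\to\Sigma\text{ at }(I,0).
\end{equation}

Since $B-\ell(T)$ vanishes at $W$, Lemmas \ref{shrink} and \ref{units} give $B-\theta_r(T)\to0$ in $\cC_r^N$. We fix $r$ so that $c^{-1}(\theta_r(T)-B)c^{-1}$ is as small as we shall need, and write $\theta:=\theta_r$. For $X\in P_r$, the map $A\mapsto\theta(A)(X)$ is an automorphism of $M_m$. So
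$$
\theta(A)(X)=\rho(X)A\rho(X)^{-1},
$$
where $\rho$ can be chosen holomorphic near $rW$ with $\rho(rW)=I$.

By Lemma \ref{count}, there are linearly independent functionals $\lambda_1,\ldots,\lambda_d$ on $L_W$. By \eqref{transv} and Lemma \ref{jets}, there are polynomials $p_a$ such that $p_a(rW)=0$ and $Dp_a(rW)[Y]=\lambda_a(Y)I$ for $Y\in L_W$. Put
$$
y_a:=\sum_k\theta(E_{k1})\,p_a\,\theta(E_{1k})\in\cC_r,\qquad a=1,\ldots,d .
$$
Each $y_a$ commutes with $\theta(M_m)$, so its values on $P_r$ are scalar. The resulting map $y:P_r\to\CC^d$ vanishes at $rW$ and has differential $(\lambda_1,\ldots,\lambda_d)$ there.

For small $t>0$, the series $b:=\sum_{\bf k}\theta(\zeta_{\bf k})(ty)^{\bf k}$ converges in $\cC_r^N$, and $b\to\theta(T)$ as $t\to0$. Lift $c^{-1}(b-B)c^{-1}$ to a tuple $e\in(F_n^\infty)^N$ of small norm. With our choice of $r$ and a small $t$, the tuple $B':=B+cec$ is admissible, and its class modulo $J_r$ is $b$.

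Suppose that $F-B'\in J_r^N$. For $(R,X)$ in a small compact neighborhood of $(I,rW)$ in $GL_m\times P_r$, the points $RXR^{-1}$ form a compact set $C\subset\BB^n_m$, and
$$
F(RXR^{-1})=R\rho(X)\,\zeta(ty(X))\,(R\rho(X))^{-1}.
$$
The map $(R,X)\mapsto(R\rho(X),ty(X))$ is a submersion at $(I,rW)$. By \eqref{subm}, $F(C)$ contains a neighborhood of $T$ in $\Sigma$ which does not depend on $F$. Thus \eqref{stable} holds with $J=J_r$ and any $\eta$.
\end{proof}

\section{The uniformization theorem}

In this section we assemble the maps of Theorem \ref{local}. Automorphisms of the ball will give them almost disjoint supports.

For $-1<s<1$, let
$$
\psi_s:=\Big((1-sZ_1)^{-1}(Z_1-s),\ \sqrt{1-s^2}\,(1-sZ_1)^{-1}Z_2,\ \ldots,\ \sqrt{1-s^2}\,(1-sZ_1)^{-1}Z_n\Big).
$$
This is an automorphism of the ball with inverse $\psi_{-s}$ (see \cite{Po-auto}). So $f\mapsto f^{(s)}:=f\circ\psi_s$ is a completely isometric automorphism of $F_n^\infty$. We regard $c$ and $c^{(s)}$ as functions of the single variable $z=Z_1$. Then
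$$
c^{(s)}(z)=\frac{(1-s^2)(1-z^2)}{(1-sz)^2}.
$$
Hence the automorphism preserves $\cE$ and the class of regular ideals. Moreover, $c^{(\pm s)}\to0$ uniformly on compact subsets of $\DD$ as $s\to1$. For $0<s<1$ and $|z|\leq1$ we have $|1-z|\leq2|1-sz|$, and so
\begin{equation}\label{small}
|c^{(s)}(z)|\leq2,\qquad|(1-z)\,c^{(s)}(z)|\leq8(1-s^2).
\end{equation}

\begin{lemma}\label{disjoint}
Given $j$ and $M$, the following holds for all $s$ sufficiently close to $1$. Let $Y$ be a contraction, and let $A',D'$ be $N$-tuples of norm at most $M$ such that
$$
A:=c(Y)A'c(Y)\in K_j,\qquad D:=c^{(s)}(Y)D'c^{(s)}(Y)\in K_j .
$$
Then $A+D$ is within $\eps_{j+1}/2$ of a tuple in $K_{j+1}$.
\end{lemma}
\begin{proof}
Let $\tau:=\sqrt{1-s}$, and let $P$ be the spectral projection of $I-\re Y$ for the interval $[0,\tau]$. Both $(I-Y)^*(I-Y)$ and $(I-Y)(I-Y)^*$ are dominated by $2(I-\re Y)$. Hence $\|c(Y)P\|$ and $\|Pc(Y)\|$ are at most $2\sqrt{2\tau}$.

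On the other hand, $P^\perp\leq\tau^{-1}(I-\re Y)$. By \eqref{small} and von Neumann's inequality,
$$
\|c^{(s)}(Y)P^\perp\|^2\leq\tau^{-1}\|c^{(s)}(Y)(I-Y)\|\,\|c^{(s)}(Y)\|\leq32\tau,
$$
and the same bound holds for $\|P^\perp c^{(s)}(Y)\|^2$. Thus $A-P^\perp AP^\perp$ and $D-PDP$ tend to $0$ uniformly as $s\to1$. By (D$_2$), the tuples $P^\perp AP^\perp$ and $PDP$ are eventually in $K_{j+1}$. By (D$_1$), so are their direct summands on the ranges of $P^\perp$ and $P$, and so is the direct sum $P^\perp AP^\perp+PDP$ of these summands.
\end{proof}

Put $\eps_0:=\eps_1/4$. We call $G\in\cE^N$ \emph{strongly admissible} if there is $j$ such that
\begin{equation}\label{strong}
G(X)+c(X)\,U\,c(X)\in K_j\quad\text{whenever }X\in[B(\cH)^n]_1,\ U\in B(\cH)^N,\ \|U\|\leq\eps_0 .
\end{equation}
The zero tuple is strongly admissible.

\begin{proposition}\label{glue}
Let $G$ be strongly admissible, let $B$ be admissible, and let $J,J'$ be regular ideals. For $s$ close to $1$, there are strongly admissible tuples $H_s$ such that
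$$
H_s-G\in J^N,\qquad H_s\circ\psi_{-s}-B\in(J')^N,
$$
and both differences tend to $0$, as $s\to1$, uniformly on every ball of radius less than $1$.
\end{proposition}
\begin{proof}
Choose $a,a'$ with $1-cac\in J$ and $1-ca'c\in J'$. Set $p:=cac$ and $p':=(ca'c)^{(s)}$. By \eqref{small}, $\|c\,c^{(s)}\|\to0$. Therefore $pp'$, $p'p$, $pB^{(s)}$ and $p'G$ all tend to $0$ in norm. For $s$ close to $1$, the system
$$
x=pB^{(s)}-pp'y,\qquad y=p'G-p'px
$$
has a solution given by a Neumann series. Its components lie in $F_n^\infty c$, and $\|x\|+\|y\|\to0$. Define
$$
H_s:=G+B^{(s)}-px-p'y\in\cE^N .
$$
Modulo $J$ we have $p\equiv1$, and the first equation gives $H_s\equiv G$. Modulo $(J')^{(s)}$ we have $p'\equiv1$, and the second equation gives $H_s\equiv B^{(s)}$.

Since $G,B\in\cE^N$ and $c^{(\pm s)}\to0$ on compact subsets of $\DD$, the tuples $B^{(s)}$ and $G^{(-s)}$ tend to $0$ uniformly on smaller balls. This proves the convergence statement.

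Finally, take $j$ which works for both $G$ and $B$. Apply Lemma \ref{disjoint} with $Y=X_1$, $A=G(X)+c(X)Uc(X)$ and $D=B^{(s)}(X)$. Once $\|px+p'y\|\leq\eps_{j+1}/2$, it shows that $H_s$ satisfies \eqref{strong} with $j+2$ in place of $j$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a noncommutative domain in $N$ variables with $0\in\Omega$, and let $n\geq2$. There is an $N$-tuple $g$ of free holomorphic functions on the ball in $n$ variables, with $g(0)=0$, such that the following statements hold.
\begin{enumerate}
\item[(i)] For every Hilbert space $\cH$, the map $g$ sends $[B(\cH)^n]_1$ into $\Omega^0(\cH)$. More generally, $g(X)+c(X)Uc(X)\in\Omega^0(\cH)$ whenever $\|U\|\leq\eps_0$.
\item[(ii)] For every $m\geq1$, the set $g(\BB^n_m)$ is dense in $\Omega^0_m$.
\item[(iii)] If $n\geq N$, then $g(\BB^n_m)=\Omega^0_m$ for every $m\geq1$.
\end{enumerate}
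\end{theorem}
\begin{proof}
First let $n\geq N$. We apply Theorem \ref{local} and the Lindel\"of property in each stratum of each level. We obtain sets $U_1,U_2,\ldots$ which together cover $\bigcup_m\Omega^0_m$, and admissible tuples $B_k$ such that $B_k$ stably covers $U_k$.

We construct strongly admissible tuples $G_k$, where $G_k$ stably covers $U_k$ with some data $(I_k,C_k,\eta_k)$ as in \eqref{stable}. Begin with $G_0:=0$, the regular ideal $I_0:=\{f:\ f(0)=0\}$, $C_0:=\emptyset$ and $\eta_0:=\delta_{-1}:=1$.

Suppose that $G_k$ has been chosen, and that it satisfies \eqref{strong} with $j=j_k$. Choose $r_k\in(1-2^{-k},1)$, larger than the earlier radii, so that $C_k$ lies in the ball of radius $r_k$. Put
$$
\delta_k:=\tfrac12\min\{\delta_{k-1},\eta_k,\eps_{j_k}\}.
$$
Let $(J',C,\eta)$ be the data of $B_{k+1}$. Apply Proposition \ref{glue} to $G_k$, $B_{k+1}$, $J:=I_0\cap\cdots\cap I_k$ and $J'$. Let $G_{k+1}:=H_s$, where $s$ is so close to $1$ that
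$$
\sup_{\|X\|\leq r_k}\|G_{k+1}(X)-G_k(X)\|\leq\delta_k,\qquad
\sup_{X\in C}\|G_{k+1}(\psi_{-s}(X))-B_{k+1}(X)\|\leq\eta/2 .
$$
Then $G_{k+1}$ stably covers $U_{k+1}$, with data $((J')^{(s)},\psi_{-s}(C),\eta/2)$. This completes the induction.

Since $\sum_{l\geq k}\delta_l\leq\min\{\eta_k,\eps_{j_k}\}$, the sequence $G_k$ converges uniformly on smaller balls. Its limit $g$ is free holomorphic \cite{Po-holo}, and $g(0)=0$. On the ball of radius $r_k$ we have $\|g-G_k\|\leq\eps_{j_k}$, so there $g(X)+c(X)Uc(X)\in K_{j_k+1}$. The set of pairs $(X,U)$ is connected, and (i) follows.

For $l\geq k$, we have $G_l-G_k\in I_k^N$ and $\|G_l-G_k\|\leq\eta_k$ on $C_k$. Hence $U_k\subseteq G_l(C_k)$. As $C_k$ is compact and $G_l\to g$ uniformly on it, we get $U_k\subseteq g(C_k)$. This proves (iii), and with it (ii).

Now let $2\leq n<N$. Let $U_k$ run through the closed balls of rational radius centered at the points of a countable dense subset of $\bigcup_m\Omega_m^0$. In \eqref{stable}, replace the conclusion by $U\cap F(C)\neq\emptyset$. Theorem \ref{block} gives admissible tuples $B_k$ with this property, where $J=F_n^\infty$ and $C=\{rW\}$ for $r$ close to $1$. The same construction now gives (i) and $U_k\cap g(C_k)\neq\emptyset$ for all $k$, which is (ii).
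\end{proof}

The theorem is optimal in three respects.
\begin{enumerate}
\item[(a)] If $n<N$, then $g(\BB^n_1)$ has measure zero in $\CC^N$. So the condition in (iii) is necessary.
\item[(b)] One variable does not suffice, even for density with $N=1$. Let $\Omega$ be the set of operators of numerical radius less than $1$. If $g(\DD)\subseteq\DD$, then $\|g(X)\|\leq1$ by von Neumann's inequality, whereas $\frac32E_{12}\in\Omega$.
\item[(c)] Unlike the maps of \cite{FS2}, $g$ cannot in general be locally biholomorphic. It would then be injective \cite{Pa}, and the first level $\Omega_1^0$ would be biholomorphic to the ball of $\CC^N$.
\end{enumerate}
Injectivity can, however, be restored in more variables.

\begin{corollary}
Let $n=\max\{N,2\}$. There is a free biholomorphic map of the ball in $n+N$ variables onto an open set whose projection on the last $N$ coordinates is $\Omega_m^0$ at every level $m$.
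\end{corollary}
\begin{proof}
Consider $(X,U)\mapsto(X,\ g(X)+\eps_0c(X)Uc(X))$. Since $c(X)$ is invertible on the ball, this map has the inverse $(X,T)\mapsto(X,\ \eps_0^{-1}c(X)^{-1}(T-g(X))c(X)^{-1})$. Now apply parts (i) and (iii) of the theorem.
\end{proof}

\section{Universal models and Hardy algebras}

In this section we draw the operator theoretic consequences. Throughout, $g$ is given by Theorem \ref{main}; one may always take $n=2$. If $\Omega$ is bounded, then $g\in(F_n^\infty)^N$, and $g(S)$ is an $N$-tuple of analytic Toeplitz operators on the Fock space.

We shall use two theorems of Voiculescu (see \cite{Vo} and \cite[Chapter 7]{BO}). The cone $C_0((0,1],\cD)$ over a separable $C^*$-algebra $\cD$ is quasidiagonal. Also, if $\sigma$ is a faithful representation of infinite multiplicity of a separable quasidiagonal algebra, then for each compact subset of the algebra and each $\eps>0$ there are orthogonal finite rank projections $P_k$, with sum $I$, such that $\|\sigma(a)-\sum_kP_k\sigma(a)P_k\|\leq\eps$ on that subset.

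\begin{theorem}\label{model}
Let $\Omega$ be a bounded noncommutative domain.
\begin{enumerate}
\item[(i)] For each $T\in\Omega^0(\cH)$, there is an isometry $V:\cH\to F^2(H_n)\otimes\ell^2$ such that
$$
p(T)=V^*\big(p(g(S))\otimes I\big)V\qquad\text{for all polynomials }p .
$$
\item[(ii)] For each matrix $p$ of polynomials, $\|p(g(S))\|$ is the supremum of $\|p(T)\|$ over all $T\in\Omega^0(\cH)$ and all $\cH$.
\item[(iii)] If $n\geq N$, then each $T\in\Omega^0_m$ is unitarily equivalent to the compression of $g(S)\otimes I$ to the co-invariant subspace
$$
(F^2(H_n)\otimes\cD_X)\ominus\Theta_X(F^2(H_n)\otimes\cD_{X^*}),
$$
where $X\in\BB^n_m$ is any point with $g(X)=T$, and $\Theta_X$, $\cD_X$, $\cD_{X^*}$ are its characteristic function and defect spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (iii) follows from Theorem \ref{main}, relation \eqref{poisson}, and the model for pure row contractions \cite{Po-charact}. Item (ii) follows from (i) and Theorem \ref{main}(i). It remains to prove (i).

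Let $T_t$, $0\leq t\leq1$, be a path from $0$ to $T$. It lies in some $K_j$. Let $\cD$ be the $C^*$-algebra generated by the components of all the $T_t$. The functions $\gamma_s(t):=T_{st}$, $0\leq s\leq1$, form a continuous path in $C_0((0,1],\cD)^N$. Let $\sigma$ be the direct sum, with infinite multiplicity, of the evaluations at the rational points of $(0,1]$. Then $\sigma(\gamma_s)\in K_j$, and $T$ is a direct summand of $\widetilde T:=\sigma(\gamma_1)$.

Choose projections $P_k$ as above for the set of all $\gamma_s$, with $\eps:=\eps_j/8$. By (D$_2$) and (D$_1$), each block $P_k\sigma(\gamma_s)P_k$ lies in $K_{j+1}$. As $s$ varies, this block joins $0$ to $P_k\widetilde TP_k$. By Theorem \ref{main}(ii), the latter is within $\eps$ of some $g(X^{(k)})$. Thus
$$
\widetilde T=Y+E,\qquad Y:=\bigoplus_kg(X^{(k)}),\qquad\|E\|\leq2\eps .
$$

The Poisson kernel $P_{1/3}$ of the disc is at least $1/2$. So $d\mu:=(2P_{1/3}-1)\,d\vartheta/2\pi$ is a probability measure on the circle. The Poisson formula, applied to $\lambda\mapsto p(Y+3\lambda E)$, gives
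$$
p(\widetilde T)=\tfrac12\,p(Y)+\tfrac12\int p(Y+3\lambda E)\,d\mu(\lambda).
$$
Let $M$ be multiplication by $\lambda$ on $L^2(\mu)$, and put $T':=Y\otimes I+3E\otimes M$. The integral is the compression of $p(T')$ to the constant functions. We have $\|T'-\widetilde T\otimes I\|\leq8\eps=\eps_j$, and $\widetilde T\otimes I$ is joined to $0$ inside $K_j$. Hence $T'\in\Omega^0$.

Using \eqref{poisson} for the summands of $Y$, we obtain isometries $V_1$ and $V'$, independent of $p$, such that
$$
p(T)=\tfrac12V_1^*\big(p(g(S))\otimes I\big)V_1+\tfrac12V'^*p(T')V' .
$$
Now repeat the argument with $T'$ in place of $T$, and so on. Since $\Omega$ is bounded, the remainders tend to $0$, and
$$
p(T)=\sum_{k\geq1}2^{-k}V_k^*\big(p(g(S))\otimes I\big)V_k
$$
for some isometries $V_k$. The column $V:=(2^{-k/2}V_k)_k$ is the required isometry.
\end{proof}

For the polydisc we obtain a von Neumann inequality for arbitrary tuples of contractions, with an analytic model.

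\begin{corollary}\label{contr}
For each $N$, there are contractions $g_1,\ldots,g_N\in F_2^\infty$ such that every $N$-tuple of strict contractions dilates to $g(S)\otimes I$. In particular, $\|p(T)\|\leq\|p(g(S))\|$ for every $N$-tuple $T$ of contractions and every matrix $p$ of polynomials.
\end{corollary}

We remark that, in infinite dimensions, dilation cannot be replaced by surjectivity on the open ball. Let $N\geq3$, and let $u_1,\ldots,u_N$ be the generators of the full free group $C^*$-algebra. Suppose that $g$ maps the ball into the polydisc, and that $tu=g(X)$ with $\|X\|<r<1$ and $0<t<1$. Then, for all matrices $a_i$,
$$
t\Big\|\sum a_i\otimes u_i\Big\|\leq\Big\|\sum a_i\otimes g_i(rS)\Big\|\leq\Big\|\sum a_i\otimes u_i\Big\| .
$$
The operators $g_i(rS)$ lie in the Cuntz--Toeplitz algebra, which is nuclear. So the span of the $u_i$ has exactness constant at most $1/t$. By Pisier's lower bound $N/(2\sqrt{N-1})$ for this constant \cite{Pi}, this is impossible for $t$ close to $1$.

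Finally, let $\Omega$ be any domain, bounded or not. Let $H^\infty(\Omega^0)$ be the algebra of bounded noncommutative functions on $\bigcup_m\Omega^0_m$, that is, bounded graded functions which respect direct sums and similarities.

\begin{theorem}\label{embed}
For every $n\geq2$, the map $f\mapsto f\circ g$ is a unital completely isometric isomorphism of $H^\infty(\Omega^0)$ onto a $w^*$-closed subalgebra of $F_n^\infty$. This subalgebra is hyperreflexive.
\end{theorem}
\begin{proof}
The bounded noncommutative functions on $\bigcup_m\BB^n_m$ are the elements of $F_n^\infty$, with the same matrix norms \cite{SSS}. So the map is a well-defined unital homomorphism. Bounded noncommutative functions are continuous on each level \cite{KV}. Hence the map is completely isometric by Theorem \ref{main}(ii).

Suppose that a bounded net $f_\iota\circ g$ converges in the $w^*$-topology. A subnet of $(f_\iota)$ converges pointwise to some $f\in H^\infty(\Omega^0)$. Evaluations at points of the ball are $w^*$-continuous by \eqref{poisson}, so the limit of the net is $f\circ g$. By the Krein--Smulian theorem, the range is $w^*$-closed.

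Davidson and Pitts \cite{DP1} proved that $F_n^\infty$ is hyperreflexive and has property $\mathbb A_1(1)$. Every $w^*$-closed subspace of such an algebra is hyperreflexive \cite{KL}.
\end{proof}

In particular, the algebra of bounded functions on each of the operator balls studied in \cite{SaSh1}, \cite{SaSh2}, \cite{SSSS} acts completely isometrically by multipliers on one and the same reproducing kernel Hilbert space, the full Fock space with two generators.

\end{document}
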